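# A short proof, and a correction, of Cassese's representation theorem for conglomerative functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cassese's representation theorem asserts that a conglomerative linear functional is a finitely additive integral plus a positive remainder that vanishes on bounded functions. It has three supplements, on normalization, countable additivity and maximality. We show that the main assertion and the maximality supplement are false as printed. We then give a short, self-contained proof of the corrected theorem, under the same hypotheses and with the other two supplements unchanged. Finally, we characterize the functionals for which the printed representation exists.

## 1. Introduction

### Setting

Let $\Omega$ be a nonempty set, $H$ a real vector space and $\phi:H\to\mathbb R$ a linear functional. Let $T:H\to\mathbb R^\Omega$ be linear and *directed*: for each $h$ there is $h'$ with $|Th|\le Th'$. Put
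$$L=\{f\in\mathbb R^\Omega:\ |f|\le Th\text{ for some }h\in H\}.$$
This is a vector lattice containing $T[H]$, and $|g|\le f\in L$ implies $g\in L$. Write $L_+$ for its nonnegative members and $L_b$ for its bounded members. The functional $\phi$ is *conglomerative* if $\phi(h)<0$ implies $\inf Th<0$. Equivalently, $Th\ge0$ implies $\phi(h)\ge0$.

A *charge* is a finitely additive map $\mu$ from a ring of subsets of $\Omega$ to $[0,\infty)$. Its outer charge is $\mu^*$, and $\|\mu\|=\sup_A\mu(A)$. As in [4], $f\in L^1(\mu)$ means that there are simple functions $s_n$, Cauchy for $\int|\cdot|\,d\mu$, with $\mu^*(|f-s_n|>c)\to0$ for every $c>0$. Then $\int f\,d\mu=\lim\int s_n\,d\mu$. We use only the basic properties of this integral [5, III.2]: it is a well-defined positive linear functional on the vector lattice $L^1(\mu)$, and $\int|f-s_n|\,d\mu\to0$.

A **representation** of $\phi$ consists of a charge $\mu$ with $L\subset L^1(\mu)$ and a positive linear functional $F^\perp$ on $L$, vanishing on all indicator functions in $L$, such that
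$$\phi(h)=\int Th\,d\mu+F^\perp(Th)\qquad(h\in H).$$
It is **strict** if $F^\perp$ vanishes on $L_b$. For $L_0\subset L$, it is **$L_0$-maximal** if every representing charge $\nu$ with $\int f\,d\nu\ge\int f\,d\mu$ for all $f\in L_0$ gives equality for all $f\in L_0$.

We also need the following condition from [4].

> **(D)** $\limsup_n\phi(h_n)\le0$ whenever $(h_n,f_n)\in H\times L$ satisfy $1\ge f_n\downarrow0$ and
> $$\limsup_n\ \sup\{\phi(g):g\in H,\ Tg\le|f_n-Th_n|\}\le0.$$

### The printed theorem

Theorem 1 of Cassese [4] states that $\phi$ is conglomerative if and only if it has a *strict* representation. It adds that this representation can be chosen:

- (a) with $\|\mu\|=1$, if and only if $\inf Th\le\phi(h)$ for all $h$;
- (b) with $\mu$ countably additive, if (D) holds;
- (c) $L_0$-maximal among strict representations, for any given $L_0\subset L_b$.

Part (a) is read as an existence statement, as in its proof in [4]. It cannot hold for every representation, as $H=\{0\}$ shows.

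**This statement cannot be proved as printed.** Section 3 gives a conglomerative functional with no strict representation. It also shows that (c) can fail when strict representations exist.

### The corrected theorem

For conglomerative $\phi$, define
$$p(f)=\inf\{\phi(h):Th\ge f\}\in[0,\infty)\qquad(f\in L_+),$$
$$L_\phi=\{f\in L_b:\ p(|f|\wedge\varepsilon)\to0\text{ as }\varepsilon\downarrow0\}.$$
The set $L_\phi$ contains every indicator in $L$. The only correction needed is to replace $L_b$ by $L_\phi$ in the main assertion and in (c).

**Theorem A.** *The functional $\phi$ is conglomerative if and only if it has a representation. In every representation, $F^\perp$ vanishes on $L_\phi$. Moreover:*

*(a) $\phi$ has a strict representation with $\|\mu\|=1$ if and only if $\inf Th\le\phi(h)$ for all $h\in H$.*

*(b) If $\phi$ is conglomerative and satisfies (D), then $L_\phi=L_b$, and $\phi$ has a strict representation with $\mu$ countably additive.*

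*(c) If $\phi$ is conglomerative and $L_0\subset L_\phi$, then $\phi$ has an $L_0$-maximal representation. Under (D), it can be chosen countably additive as well.*

Thus (a) and (b) hold at their full printed strength. The entire printed theorem holds whenever $L_\phi=L_b$. This is the case under (D), and also when $1\in L$, since then $p(|f|\wedge\varepsilon)\le\varepsilon p(1)$. Section 4 gives a necessary and sufficient condition for a strict representation to exist.

### Previous work and what is new

Positive functionals on vector lattices containing the constants were treated by Berti and Rigo [2] and by Cassese [3, Theorem 1]. The latter gives the decomposition into an integral and a remainder in that setting. Without constants, it is classical that an integral representation requires a truncation condition at $0$ as well as one at infinity; see Greco [6] and König [7]. The condition at $0$ is what [4] misses.

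The only argument I know for the general theorem with its supplements is that of [4]. It extends the functional by Kantorovich's theorem, represents it locally using [3], changes density, passes to minimal measure structures, and glues these along a net. This takes four preliminary lemmas. Part (b) then uses Lipecki's theorem on extreme extensions and their approximation property (see [1, Chapter 1]), followed by the Daniell–Stone theorem. Part (c) uses a compactness argument and Zorn's lemma.

The proof below makes three simplifications.

1. The charge is defined at once by $\mu(A)=F(1_A)$, where $F$ is a positive extension of the functional. No localization, densities, minimal structures or gluing are needed.
2. A direct estimate shows that under (D) *every* positive extension gives a countably additive charge. Neither Lipecki's theorem nor the Daniell–Stone theorem is needed.
3. Maximality comes from the construction of $F$, with no separate compactness argument.

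The tools are classical. Lemma 1 is Kantorovich's extension theorem, proved here with the familiar device of taking the largest admissible value at each step. Lemma 2 uses Lebesgue's dyadic approximation. Adjoining constants in (a) is Cassese's idea. To my knowledge, the refutation of the printed theorem, the corrected statement, the argument for (b) and the criteria in Section 4 are new.

## 2. Proof of Theorem A

Call a positive linear functional $F$ on $L$ an *extension* if $F\circ T=\phi$. Every extension satisfies $F\le p$ on $L_+$.

**Lemma 1.** *Let $\phi$ be conglomerative and $L_0\subset L$. There is an extension $F$ such that any extension $G$ with $G\ge F$ on $L_0$ equals $F$ on $L_0$.*

*Proof.* Conglomerability, applied to $\pm h$, shows that $F(Th)=\phi(h)$ is well defined and positive on $T[H]$. Well-order $L$ with the elements of $L_0$ first. Let $E_f$ be the span of $T[H]$ and the predecessors of $f$. Given $F$ positive and linear on $E_f$, put
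$$F(f)=\inf\{F(g):g\in E_f,\ g\ge f\}.$$
This is finite because $f$ lies between two members of $T[H]$. Also, $F(g')\le F(f)\le F(g)$ whenever $g'\le f\le g$ with $g,g'\in E_f$. Hence the value is the old one if $f\in E_f$, and the linear extension to $E_f+\mathbb Rf$ is positive. Taking unions at limit stages, we obtain an extension $F$.

Let $G\ne F$ be another extension, and let $f$ be the first element at which they differ. Then $G=F$ on $E_f$, so positivity of $G$ forces $G(f)<F(f)$. If $G\ge F$ on $L_0$, then $f\notin L_0$, and therefore $G=F$ on $L_0$. ∎

For $f\in L_+$, put $s_n=n\wedge\big(2^{-n}\lfloor2^nf\rfloor\big)$. Then
$$0\le s_n\le s_{n+1}\le f,\qquad f-s_n\le f\wedge2^{-n}\ \text{ on }\{f\le n\}.\tag{1}$$
If $t>0$ and $A\subset\{f\ge t\}$, then $1_A\le f/t$, so $1_A\in L$. In particular, each $s_n$ is a finite linear combination of indicators in $L$.

**Lemma 2.** *Let $F$ be an extension. Define $\mu(A)=F(1_A)$ on $\mathcal R=\{A:1_A\in L\}$. Then $L\subset L^1(\mu)$, and $\mu$ together with $F^\perp=F-\int\cdot\,d\mu$ is a representation.*

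*Proof.* The family $\mathcal R$ is a ring, $\mu$ is a charge, and $\int s\,d\mu=F(s)$ for simple $s$. Let $f\in L_+$. The numbers $F(s_n)$ increase and are bounded by $F(f)$, so the increasing sequence $(s_n)$ is Cauchy in $L^1(\mu)$. When $2^{-n}\le c$, (1) gives
$$\mu^*(|f-s_n|>c)\le\mu(f>n)\le F(f)/n.$$
Thus $f\in L^1(\mu)$ and $\int f\,d\mu=\lim F(s_n)\le F(f)$. So $F^\perp$ is defined on $L=L_+-L_+$ and is positive. It vanishes on indicators by the definition of $\mu$. ∎

**The main assertion.** If $\phi$ is conglomerative, Lemmas 1 and 2 give a representation. Conversely, any representation gives an extension $F=\int\cdot\,d\mu+F^\perp$, so $\phi$ is conglomerative.

Now take any representation and any $f\in L_b$, and form the functions $s_n$ for $|f|$. We have $F^\perp(s_n)=0$, and $F^\perp\le F$ on $L_+$. For $n\ge\sup|f|$, (1) therefore gives
$$|F^\perp(f)|\le F^\perp(|f|-s_n)\le F(|f|\wedge2^{-n})\le p(|f|\wedge2^{-n}).\tag{2}$$
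Hence $F^\perp$ vanishes on $L_\phi$.

**Part (a).** Suppose that $\inf Th\le\phi(h)$ for all $h$. On $\mathbb R\times H$, put
$$\hat T(r,h)=r+Th,\qquad\hat\phi(r,h)=r+\phi(h).$$
Then $\hat T$ is directed. Also $\hat\phi$ is conglomerative, since $r+Th\ge0$ implies $\phi(h)\ge\inf Th\ge-r$. Lemmas 1 and 2 give a representation of $\hat\phi$ with $\mu(\Omega)=1$ and $F^\perp(1)=0$. By positivity, $F^\perp$ vanishes on all bounded functions. Restricting it to $L$ gives the required representation of $\phi$.

Conversely, take a strict representation with $\|\mu\|=1$. We may assume $a=\inf Th>-\infty$. Then $(Th)^-$ is bounded, so $F^\perp(Th)\ge0$. It remains to check that $\int Th\,d\mu\ge a$. If $a\ge0$, integrate $Th\ge a1_A$ and take the supremum over $A$. If $a<0$ and simple functions $t_n$ define $\int Th\,d\mu$, then so do the simple functions $t_n\vee a$, whose integrals are at least $a$.

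**Part (b).** Let $1\ge f_n\downarrow0$ in $L$. Choose $h_n$ with
$$Th_n\ge f_n,\qquad\phi(h_n)\le p(f_n)+1/n.$$
If $Tg\le|f_n-Th_n|=Th_n-f_n$, then $T(h_n-g)\ge f_n$, so
$$\phi(g)\le\phi(h_n)-p(f_n)\le1/n.$$
Thus (D) applies. Since $0\le p(f_n)\le\phi(h_n)$, it yields $p(f_n)\to0$.

Taking $f_n=|f|\wedge(1/n)$ shows that $L_\phi=L_b$, so every representation is strict. Taking $f_n=1_{A_n}$, with $A_n\downarrow\varnothing$ in $\mathcal R$, gives $\mu(A_n)\le p(1_{A_n})\to0$ for every charge produced by Lemma 2. Each such charge is therefore countably additive.

**Part (c).** Take $F$ from Lemma 1 and its representation $(\mu,F^\perp)$ from Lemma 2. Any other representation $(\nu,G^\perp)$ gives an extension $G=\int\cdot\,d\nu+G^\perp$. Both remainders vanish on $L_0\subset L_\phi$, so $F=\int\cdot\,d\mu$ and $G=\int\cdot\,d\nu$ there. Maximality is now the conclusion of Lemma 1. Under (D), this $\mu$ is countably additive by the proof of (b). ∎

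## 3. The correction is necessary

For any charge $\mu$ and any $0\le f\in L^1(\mu)$,
$$\int(f\wedge\varepsilon)\,d\mu\to0\qquad(\varepsilon\downarrow0).\tag{3}$$
Indeed, truncating a defining sequence for $f$ shows that $f\wedge\varepsilon$ is integrable. For simple $s$ we have $f\wedge\varepsilon\le|f-s|+\varepsilon1_{\{s\ne0\}}$, and $\int|f-s|\,d\mu$ can be made arbitrarily small.

In both examples below, $\Omega=\{1,2,\dots\}$, $u(n)=1/n$, $T$ is an inclusion map, and
$$L=L_b=\{f:|f|\le cu\text{ for some }c\ge0\}.$$
Since $u\le(u\wedge\varepsilon)+u^2/\varepsilon$, (3) shows that every charge with $L\subset L^1(\mu)$, on any ring, satisfies
$$\int u^2\,d\mu=0\quad\Longrightarrow\quad\int u\,d\mu=0.\tag{4}$$

**Example 1: no strict representation.** Let $H$ be the space of sequences for which
$$\phi(h)=\lim_n\,n\,h(n)$$
exists in $\mathbb R$. It is a vector lattice, so $T$ is directed. The functional $\phi$ is positive, hence conglomerative. A strict representation would have $F^\perp=0$, because $L=L_b$. It would then give $\int u\,d\mu=\phi(u)=1$ and $\int u^2\,d\mu=\phi(u^2)=0$, contradicting (4).

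This example locates the error in [4]. The proof there applies its Lemma 4 to the density $1/Th_\alpha$ and an auxiliary charge $m_\alpha$. That lemma requires the density to be $m_\alpha$-measurable, hence tight. Here, with $Th_\alpha=u$, the charge $m_\alpha(A)=F(u1_A)$ has mass $1$ and vanishes on finite sets. The density $n\mapsto n$ is therefore not tight.

**Example 2: no maximal representation.** Let $H=\mathbb Ru$, $\phi(tu)=t$ and $L_0=\{u-u^2\}$. For each $k$, the point mass $\mu_k$ of weight $k$ at $k$, with zero remainder, is a strict representation. It satisfies
$$\int(u-u^2)\,d\mu_k=1-1/k.$$
Every representation has $\int u\,d\mu\le1$, and hence $\int(u-u^2)\,d\mu<1$ by (4). So every representation is strictly exceeded on $L_0$ by some $\mu_k$. The printed part (c) thus fails even though strict representations exist.

## 4. Exactly when the printed representation exists

This section is not needed for Theorem A. The first result identifies the strengthening of conglomerability that makes the printed equivalence true.

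**Theorem B.** *The functional $\phi$ has a strict representation if and only if there is a function $\delta:L_+\to(0,\infty)$ such that, with $C$ the convex hull of $\{f\wedge\delta(f):f\in L_+\}$,*
$$Th\le c\ \text{ for some }c\in C\quad\Longrightarrow\quad\phi(h)\le1.\tag{5}$$

*Proof.* Given a strict representation, use (3) to choose $\delta(f)$ with $\int(f\wedge\delta(f))\,d\mu\le1$. The associated extension is at most $1$ on $C\subset L_b$, which gives (5).

Conversely, assume (5). For $t\ge0$ and $c\in C$,
$$Th+tc\ge0\quad\Longrightarrow\quad\phi(h)+t\ge0.\tag{6}$$
For $t>0$, this is (5) applied to $-h/t$. For $t=0$, apply (5) to all positive multiples of $-h$, using $0\in C$. Define on $L$
$$P(f)=\inf\{\phi(h)+t:\ f\le Th+tc,\ h\in H,\ t\ge0,\ c\in C\}.$$
If $|f|\le Tg$, then $P(f)\le\phi(g)$, and (6) gives $P(f)\ge-\phi(g)$. So $P$ is finite. It is sublinear because $C$ is convex.

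By the Hahn–Banach theorem, there is a linear functional $F\le P$ on $L$. We have $P(f)\le0$ for $f\le0$, and $P(Th)\le\phi(h)$ for all $h$. Hence $F$ is an extension. Also $F\le P\le1$ on $C$. For $f\in L_+$ and $k\ge1$, it follows that
$$F\Big(f\wedge\frac{\delta(kf)}k\Big)=\frac1k\,F\big((kf)\wedge\delta(kf)\big)\le\frac1k.$$
Thus $F(f\wedge\varepsilon)\to0$. By (2), the representation that Lemma 2 assigns to $F$ is strict. ∎

The second result shows that the set $L_\phi$ in Theorem A is sharp.

**Proposition C.** *Let $\phi$ be conglomerative and $0\le f\in L_b$. Then $F^\perp(f)=0$ in every representation if and only if $f\in L_\phi$.*

*Proof.* One direction is in Theorem A. If $f\notin L_\phi$, there is $c>0$ with $p(f\wedge1/n)\ge c$ for all $n$. Run the construction of Lemma 1 with $f\wedge1/n$ as first element. It gives an extension $F_n$ with $F_n(f\wedge1/n)\ge c$.

Since $|F_n(g)|\le p(|g|)$ for all $g\in L$, the $F_n$ have a pointwise limit $F$ along a free ultrafilter. This limit is an extension, and $F(f\wedge1/k)\ge c$ for every $k$. Its representation from Lemma 2 satisfies
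$$F^\perp(f)\ge F^\perp(f\wedge1/k)\ge c-\int(f\wedge1/k)\,d\mu.$$
By (3), $F^\perp(f)\ge c>0$. ∎

**Remark.** The correction does not affect the use of the representation theorem to construct companions in [4, Theorem 2]. There one takes a vector lattice $H$ of functions closed under $h\mapsto h\wedge1$, with $Th=h(X')$ and $\phi(h)=\int h(X)\,dm$ conglomerative. If $|f|\le Th$, then (3) gives
$$p(|f|\wedge\varepsilon)\le\int\big(|h(X)|\wedge\varepsilon\big)\,dm\to0.$$
So $L_\phi=L_b$, and Theorem A supplies the printed conclusion.
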